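\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Mor}{\mathfrak{Morse}}
\newcommand{\Wei}{\mathfrak{Weinstein}}
\newcommand{\Fl}{\mathfrak{Weinstein}^{\rm flex}_\eta}
\newcommand{\fM}{\mathfrak M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[Flexible Weinstein structures over Morse functions]
{The space of flexible Weinstein structures does not fibre over the space of Morse functions}
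\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider, on a domain of dimension $2n>4$, the map that sends a flexible Weinstein structure in a given homotopy class of $2$-forms to its generalized Morse function. Cieliebak and Eliashberg proved that it hits every Morse function with indices at most $n$, has connected fibres and lifts paths. They conjectured that it is a Serre fibration with contractible fibres. We show that both assertions fail on every such domain: homotopies of $2$-parameter families need not lift, and the fibres need not be simply connected. The failure persists up to homotopy, and for all Weinstein structures. The map is not onto on mod $2$ homology in degree $2n+2$ and, when $n\ge4$, it is not onto on rational homotopy in degree $4n$. In particular, Eliashberg's existence theorem for Stein structures does not extend to families of functions.
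\end{abstract}

\maketitle

\noindent Subject classification: 53D35, 32Q28, 57R45, 57R20.

\section{Introduction and preliminaries}\label{se:intro}

Our setting is that of \cite{CE1,CE2}. Let $W$ be a compact connected manifold of dimension $2n$ with non-empty boundary. A function on $W$ is \emph{generalized Morse} if each critical point is either nondegenerate or \emph{embryonic}. The latter means that the Hessian has a one-dimensional kernel on which the third derivative does not vanish. Let $\Mor$ be the space of generalized Morse functions that have $\partial W$ as their maximal level set, this level being regular. Let $\Mor_n\subset\Mor$ be the subspace where
$$\text{index}+\text{nullity}\le n$$
at every critical point. (Allowing embryonic points of index $n$ in $\Mor_n$ would change none of our results.)

A \emph{Weinstein structure} is a triple $(\om,X,\phi)$, where $\om$ is a symplectic form, $\phi\in\Mor$, and $X$ is a vector field with
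\begin{equation}\label{eq:wein}
L_X\om=\om,\qquad d\phi(X)\ge\delta\,(|X|^2+|d\phi|^2)
\end{equation}
for some continuous function $\delta>0$. These triples form a space $\Wei$. All spaces carry the $C^\infty$-topology, and forgetting $\om$ and $X$ defines a map
$$\fM:\Wei\longrightarrow\Mor_n .$$
A Weinstein structure is \emph{flexible} if it splits into elementary cobordisms whose handles of index $n$ are attached along Legendrian links that are loose in the sense of Murphy \cite{Mu}. Given a homotopy class $\eta$ of nondegenerate $2$-forms, write $\Fl$ for the space of flexible structures with $\om\in\eta$. Besides the invariance of flexibility under diffeomorphisms, we only need the following result about it.

\begin{thm}[Cieliebak--Eliashberg, {\cite[Theorem 1.2]{CE2}}]\label{thm:CE}
Let $2n>4$ and let $\eta$ be non-empty. Every Morse function in $\Mor_n$ lifts to $\Fl$. Given two elements of $\Fl$, every path in $\Mor_n$ between their functions lifts to a path in $\Fl$ between them.
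\end{thm}

On the strength of this theorem they proposed the following.

\begin{conj}[{\cite[\S1.2]{CE2}}]
If $2n>4$, then $\fM:\Fl\to\Mor_n$ is a Serre fibration with contractible fibres.
\end{conj}

To our knowledge, Theorem~\ref{thm:CE} has remained the best result on this question. Cieliebak \cite{Ci} later introduced Weinstein structures with arbitrary functions, and proved that they form a microfibration over the space of all functions. He noted that this is not a Serre fibration because of the bound on the index, which is precisely the obstruction that the passage to $\Mor_n$ removes.

Read literally, the conjecture has a harmless defect. On the ball, the linear symplectic forms make $SO(2n)/U(n)$ a homotopy retract of the fibre over $|z|^2$. The natural remedy is to fix $\om_0\in\eta$ and to use the space of \emph{marked} flexible structures, that is, elements of $\Fl$ together with a path of nondegenerate $2$-forms from $\om$ to $\om_0$. The aim of this paper is to disprove the conjecture in a way that no remedy of this kind affects. Our results are collected in the next theorem.

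\begin{thm}\label{thm:main}
Let $2n>4$, and suppose that $\eta$ and $\Mor_n$ are non-empty. Let $\cW$ be either $\Fl$ or the space of marked flexible structures. Then the following holds for $\fM:\cW\to\Mor_n$.

\smallskip\noindent
{\rm 1.a)} It does not have the homotopy lifting property for the disc $D^2$.

\smallskip\noindent
{\rm 1.b)} Its fibre over some Morse function is not $1$-connected. For $\cW=\Fl$, this fibre is connected and has non-trivial fundamental group.

\smallskip\noindent
For the space of all Weinstein structures, and for every $\phi_0\in\Mor_n$, we have:

\smallskip\noindent
{\rm 2.a)} There is a family in the component of $\phi_0$ in $\Mor_n$, parametrised by the Grassmannian $\Gr_2(\R^{n+3})$, whose mod $2$ fundamental class is not in the image of
$$H_{2n+2}(\Wei;\Z_2)\longrightarrow H_{2n+2}(\Mor;\Z_2).$$
Its members agree with $\phi_0$ outside a ball, and their critical points in that ball have index at most $2$.

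\smallskip\noindent
{\rm 2.b)} If $n\ge4$, there is a non-zero homomorphism $\pi_{4n}(\Mor_n,\phi_0)\to\Q$ that vanishes on every sphere freely homotopic to a family of functions of Weinstein structures.
\end{thm}

Thus the connectedness of the fibres in Theorem~\ref{thm:CE} is optimal. Moreover, by 2.a), if $\mathcal Y\to\Wei$ is any map from a non-empty space, then its composition with $\fM$ is not a weak equivalence onto a union of components of $\Mor_n$. The consequences for Stein structures are in \S\ref{se:proof}.

Here is an outline of the method. The negative space $E$ at a critical point of a Weinstein structure can be taken isotropic, so the tangent space contains two copies of $E$. For a general function it contains only one. To turn this into a homotopy invariant, one has to follow $E$ through births and deaths. We do so in \S\ref{se:bundle}, where the negative spaces are assembled into a vector bundle whose characteristic classes are pushed down to the parameter space. This construction goes back to Igusa's framing principle \cite{Ig2}, where it is applied to the Chern character; the classes we need are not additive. In \S\ref{se:weinstein} we prove that two of them vanish on all Weinstein families. In \S\ref{se:local} we build families of functions on which they can be computed, and in \S\ref{se:proof} we deduce Theorem~\ref{thm:main}.

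\section{The negative bundle of a family of functions}\label{se:bundle}

Let $B$ be a finite CW-complex and let $\phi=(\phi_u)_{u\in B}$ be a continuous family in $\Mor$. We make no transversality assumption. The critical locus
$$Z=\{(u,x)\in B\times W : d\phi_u(x)=0\}$$
is compact and disjoint from $B\times\partial W$. Let $T$ be the pull-back of $TW$ to $Z$, and let $H$ be the Hessian, a continuous symmetric form on $T$. The embryonic points form a closed subset $Z_0\subset Z$. We orient the line bundle $\ker H$ over $Z_0$ by requiring the third derivative to be positive.

Call a continuous endomorphism $S$ of $T$ \emph{adapted} if
$$S|_{\ker H}=0\qquad\text{and}\qquad H(v,Sv)>0\ \text{ for all } v\notin\ker H .$$
Adapted endomorphisms form a convex set. It is non-empty, since it contains the symmetric endomorphism associated with $H$ by any metric.

\begin{lemma}\label{le:spec}
Let $S$ be adapted and $z\in Z$. If $z\notin Z_0$, then $S_z$ has no eigenvalue on the imaginary axis. If $z\in Z_0$, its only such eigenvalue is $0$, which is simple. The sum $E_z$ of the generalized eigenspaces with negative real part is a maximal subspace on which $H$ is negative definite.
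\end{lemma}

\begin{proof}
Both $H$ and $S$ descend to $T_z/\ker H$, so we may assume that $H$ is nondegenerate. Then $H(e^{tS}v,e^{tS}v)$ is strictly increasing in $t$ for every $v\ne0$. This excludes constant and periodic orbits, hence imaginary eigenvalues. Letting $t\to\pm\infty$ shows that $H$ is negative definite on the stable space and positive definite on the unstable space.
\end{proof}

Fix an adapted $S$. By compactness there is $\eps\in(0,\frac14)$ such that each $S_z$ has at most one eigenvalue, counted with multiplicity, in the strip $|\re\mu|\le2\eps$. Let $U$ be the open set of those $z$ for which $S_z$ has an eigenvalue $\mu(z)$ with $|\re\mu(z)|<2\eps$. This eigenvalue is real, and its eigenline depends continuously on $z\in U$.

As $\eps\to0$, the set $U$ shrinks to $Z_0$. So we may assume that the eigenline is spanned by a continuous vector field $v$ on $U$ which is positive along $Z_0$. For $z\in U$, let $E'_z$ be the sum of the generalized eigenspaces with real part less than $-2\eps$.

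Let $e_1,\dots,e_{2n}$ be the standard basis of an auxiliary copy of $\R^{2n}$. Choose a continuous function $\theta:\R\to[0,\frac\pi2]$ equal to $\frac\pi2$ on $(-\infty,-\eps]$ and to $0$ on $[\eps,\infty)$. We define a subspace $V_z\subset T_z\oplus\R^{2n}$ as follows. If $S_z$ has no eigenvalue with $|\re\mu|\le\eps$, put
\begin{equation}\label{eq:V1}
V_z=E_z\oplus\langle e_{i+1},\dots,e_{2n}\rangle,\qquad i=\dim E_z .
\end{equation}
If $z\in U$, put
\begin{equation}\label{eq:V2}
V_z=E'_z\oplus\langle \cos\theta\, e_{i+1}+\sin\theta\, v\rangle\oplus\langle e_{i+2},\dots,e_{2n}\rangle,\qquad i=\dim E'_z,
\end{equation}
where $\theta=\theta(\mu(z))$. The two formulas are defined on open sets that cover $Z$, and they agree on the overlap. Hence $V$ is a vector bundle of rank $2n$ over $Z$. We call it the \emph{negative bundle} of the family.

Its isomorphism class does not depend on the choices. Indeed, changing $\theta$ or decreasing $\eps$ deforms $V$ continuously. Two choices of $v$ are positive multiples of each other once $\eps$ is small. Two choices of $S$ are joined by a segment, to which the construction applies over $Z\times[0,1]$. It follows that $V$ is also natural under maps $B'\to B$.

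We now push characteristic classes down to $B$, as in Dold's fixed point transfer \cite{Do}. Orient $W$ by $\eta$, and let $\F$ be $\Z_2$ or $\Q$. Let $c$ be a stable characteristic class of real vector bundles, of degree $j>0$, with coefficients in $\F$. The bundle $V$ extends to an open neighbourhood $O$ of $Z$ in $B\times\operatorname{Int}W$, uniquely up to shrinking $O$. So the virtual bundle $T-2V$ has a class $c(T-2V)\in H^j(O;\F)$.

The differential along $W$ pulls the Thom class of $T^*W$ back to a class $\tau\in H^{2n}(O,O\setminus Z;\F)$. Let $\kappa_c(\phi)\in H^j(B;\F)$ be the image of $c(T-2V)\smile\tau$ under
\begin{multline*}
H^{j+2n}(O,O\setminus Z)\cong H^{j+2n}(B\times W,(B\times W)\setminus Z)\\
\longrightarrow H^{j+2n}(B\times W,B\times\partial W)\xrightarrow{\ /[W]\ }H^j(B).
\end{multline*}

\begin{lemma}\label{le:kappa}
{\rm (i)} The classes $\kappa_c(\phi)$ define a linear form $\kappa_c:H_j(\Mor;\F)\to\F$.

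{\rm (ii)} If $Z$ is a finite disjoint union of closed subsets, then $\kappa_c(\phi)$ is the sum of their contributions. A subset on which $c(T-2V)$ vanishes in \v Cech cohomology contributes zero.

{\rm (iii)} If one of these subsets is the graph of a map $B\to W$ and consists of nondegenerate points of index $k$, then it contributes $(-1)^kc(T-2E)$.
\end{lemma}

\begin{proof}
The construction is natural in $B$, hence homotopy invariant. Since $H_j(\Mor;\F)$ is the colimit of the groups $H_j(B;\F)$ over the finite complexes mapping to $\Mor$, this gives (i). Part (ii) follows by taking $O$ small. In (iii), the class $\tau$ is $(-1)^k$ times the Thom class of the graph, and $V$ is stably isomorphic to $E$ by \eqref{eq:V1}.
\end{proof}

In particular, a critical point near which the family is constant contributes nothing, because $T$ and $V$ are trivial along it. We write $\kappa_w$ for the class obtained from the Stiefel--Whitney class $c=w_{2n+2}$, and $\kappa_p$ for the one obtained from the rational Pontryagin class $c=p_n$.

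\section{The negative bundle of a family of Weinstein structures}\label{se:weinstein}

Let $(\om_u,X_u,\phi_u)_{u\in B}$ be a continuous family in $\Wei$. By \eqref{eq:wein}, the field $X_u$ vanishes at the critical points of $\phi_u$. Its linearisations form a continuous endomorphism $A$ of $T$. The next lemma is the linear form of the isotropy of stable manifolds \cite{CE1}.

\begin{lemma}\label{le:iso}
The endomorphism $A$ is adapted. At each point of $Z$, the sum $N$ of its generalized eigenspaces with real part less than $\frac12$ is isotropic.
\end{lemma}

\begin{proof}
Expanding the inequality in \eqref{eq:wein} to second order at a critical point gives
$$H(v,Av)\ge\delta\,(|Av|^2+|H(v,\cdot)|^2).$$
Thus $H(v,Av)>0$ if $v\notin\ker H$, and $Av=0$ if $v\in\ker H$. The equation $L_X\om=\om$ gives
$$\om(e^{tA}v,e^{tA}w)=e^t\,\om(v,w).$$
For $v,w\in N$ the left side is $o(e^t)$ as $t\to\infty$, so $\om(v,w)=0$.
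\end{proof}

\begin{prop}\label{prop:vanish}
The forms $\kappa_w$ and $\kappa_p$ vanish on the image of the homology of $\Wei$.
\end{prop}

\begin{proof}
Construct $V$ using $S=A$. Regard $\R^{2n}$ as a Lagrangian subspace of $\C^{2n}$, so that $V$ lies in the symplectic vector bundle $(T,\om)\oplus\C^{2n}$ of real rank $6n$. Since $2\eps<\frac12$, each $V_z$ is contained in $N\oplus\R^{2n}$. By Lemma~\ref{le:iso}, $V$ is therefore isotropic.

Let $V^\om$ be its symplectic orthogonal and put $G=V^\om/V$. This is an oriented bundle of real rank $2n$, and
$$T\oplus\C^{2n}\cong V\oplus V^*\oplus G .$$
So $T-2V$ is stably equivalent to $G$. For reasons of rank, $w_{2n+2}(G)=0$. Hence $\kappa_w(\phi)=0$ by Lemma~\ref{le:kappa}(ii).

For $\kappa_p$, recall that $p_n(G)=e(G)^2$, where $e$ denotes the Euler class. The vector $e_1$ is $\om$-orthogonal to $T\oplus\R^{2n}$, so it defines a section of $G$. By \eqref{eq:V1} and \eqref{eq:V2}, this section vanishes exactly on the closed set $Z_1$ where $V_z=\R^{2n}$. Thus $e(G)$ vanishes on $Z\setminus Z_1$.

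Over $Z_1$ we have $G\cong T$, and this isomorphism extends to a neighbourhood of $Z_1$. Since $H^{2n}(W;\Q)=0$, the class $e(G)$ vanishes on that neighbourhood too. A class that vanishes on both members of an open cover has square zero. So $p_n(G)=0$ in the \v Cech cohomology of $Z$, and $\kappa_p(\phi)=0$.
\end{proof}

\section{The local families of functions}\label{se:local}

Let $\cG$ be the space of generalized Morse functions on $\R^{2n}$ that equal $x_1$ outside the cube $[-1,1]^{2n}$ and satisfy $\text{index}+\text{nullity}\le n$ at all critical points. Let $\cG_0$ be the path component of the function $x_1$. The classes $\kappa_c$ are defined on $\cG$, with the cube in place of $W$.

A compact family in $\cG$ can be \emph{inserted} into any $\phi_0\in\Mor_n$. Choose a chart centred at an interior regular point, in which $\phi_0=c_0+x_1$. On the cube $[-r,r]^{2n}$, replace $\phi_0$ by $c_0+rf(x/r)$, where $f$ runs over the family. For small $r$ the result is a family in $\Mor_n$. By Lemma~\ref{le:kappa}, it has the same classes $\kappa_c$ as the family in $\cG$.

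\subsection{Births with a prescribed negative space}

Write $x=(x_1,w)$ with $w\in\R^{2n-1}$.

\begin{lemma}\label{le:birth}
Let $0\le i\le n-1$. There is a continuous family $f_{P,t}\in\cG$, where $P\in\Gr_i(\R^{2n-1})$ and $t\in[0,1]$, with these properties.

{\rm (i)} $f_{P,0}=x_1$, and all the functions equal $x_1$ outside a compact subset of the open unit ball.

{\rm (ii)} $f_{gP,t}(x_1,gw)=f_{P,t}(x_1,w)$ for all $g\in O(2n-1)$.

{\rm (iii)} $f_{P,1}$ has exactly two critical points, which do not depend on $P$. They are nondegenerate, with negative eigenspaces $P$ and $\R\partial_{x_1}\oplus P$.
\end{lemma}

\begin{proof}
Let $Q_P$ be the quadratic form equal to $-|w|^2$ on $P$ and to $|w|^2$ on $P^\perp$. Choose an $O(2n-1)$-invariant function $\sigma(x)$, compactly supported in the open unit ball and equal to $1$ on $\{|x_1|\le\frac12,\ |w|\le\frac12\}$. Choose a radial function $\chi(w)$, supported in $\{|w|<\frac12\}$ and equal to $1$ near $0$. Finally, choose $b:\R\to\R$ supported in $[-1,1]$ such that $b'$ attains its minimum $-2$ at a single point, nondegenerately, and takes each value in $(-2,-1]$ at exactly two points, both regular for $b'$.

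For small $a>0$, the functions $x_1+sa\sigma Q_P$, $s\in[0,1]$, have positive $x_1$-derivative. Continue this path by
$$x_1+a\sigma Q_P(w)+s\lambda\, b(x_1/\lambda)\chi(w),\qquad s\in[0,1],$$
where $0<\lambda<\frac12$. Critical points can only lie in the support of the last term, where $\sigma=1$. There the $w$-gradient of the second term has norm $2a|w|$, and that of the last term is $O(\lambda|w|)$. So if $\lambda$ is small, critical points have $w=0$.

Near $w=0$ the function is $x_1+s\lambda b(x_1/\lambda)+aQ_P(w)$. It has no critical point for $s<\frac12$, one embryonic point for $s=\frac12$, and two nondegenerate points as in (iii) for $s>\frac12$. Reparametrise the whole path by $t\in[0,1]$.
\end{proof}

\subsection{A single twisted critical point}

The two points created in Lemma~\ref{le:birth} cancel in $\kappa_c$. To isolate one of them we use the framed function theorem. It was proved by Igusa \cite{Ig1} in a range of dimensions, and in general by Eliashberg and Mishachev \cite{EM}.

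\begin{thm}[Igusa, Eliashberg--Mishachev]\label{thm:framed}
On a smooth bundle of closed Riemannian manifolds over a closed manifold, there is a smooth function that is generalized Morse on every fibre and has a framing. A framing consists of continuous vertical vector fields $\xi_1,\xi_2,\dots$, where $\xi_j$ is defined on the closed set of fibrewise critical points with $\text{\rm index}+\text{\rm nullity}\ge j$, subject to two conditions. At a point of index $i$, the vectors $\xi_1,\dots,\xi_i$ form an orthonormal basis of the negative eigenspace. If the point is embryonic, then $\xi_{i+1}$ is the positive unit vector in the kernel of the Hessian.
\end{thm}

Let $\gamma$ denote the tautological bundle over $\Gr_k(\R^{2n})$.

\begin{prop}\label{prop:family}
For $2\le k\le n$ there is a map $F_k:\Gr_k(\R^{2n})\to\cG_0$ such that all critical points satisfy $\text{\rm index}+\text{\rm nullity}\le k$, and
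$$\kappa_c(F_k)=(-1)^k\,c(-2\gamma)$$
for every stable class $c$ of positive degree.
\end{prop}

\begin{proof}
Lemma~\ref{le:birth} with $i=0$ gives a function $f_0\in\cG_0$ with one critical point of index $0$ and one of index $1$. By the Morse lemma, there is a chart $\{|x|\le3\}$ around the first point in which $f_0$ equals $|x|^2$, up to an additive constant and a positive factor. We modify $|x|^2$ inside this chart.

For $P\in\Gr_k(\R^{2n})$, write $x=(y,z)\in P\oplus P^\perp$. Choose a smooth function $\nu$ on $[0,\infty)$ with $\nu'(0)=-2$, $\nu''>0$ on $[0,1)$ and $\nu=0$ on $[1,\infty)$. Put
$$h_P(x)=|x|^2+\nu\bigl(|y|^2+\tfrac14|z|^2\bigr).$$
This equals $|x|^2$ for $|x|\ge2$. Its $z$-gradient is $2(1+\frac14\nu')z$ and $\nu'\ge-2$, so its critical points have $z=0$. They are of two kinds:
\begin{itemize}
\item the origin, which is nondegenerate with negative eigenspace $P$;
\item the sphere $\Sigma_P=\{|y|^2=s_0,\ z=0\}$, where $\nu'(s_0)=-1$, which is a Morse--Bott minimum.
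\end{itemize}

Apply Theorem~\ref{thm:framed} to the unit sphere bundle of $\gamma$, and call the resulting fibre functions $g_P$. Let $\rho(|y|^2,|z|^2)$ be a cut-off function equal to $1$ near $\Sigma_P$ and supported in a small neighbourhood of $\Sigma_P$. Set
$$\widetilde h_P=h_P+\lambda\,\rho\, g_P(y/|y|),$$
with $\lambda>0$ small and independent of $P$. Near $\Sigma_P$ this is the sum of $\lambda g_P$ and a function of the normal coordinates with a nondegenerate minimum. So the critical points of $\widetilde h_P$ are the origin and the critical points of $g_P$ on $\Sigma_P$. The latter keep their type, negative eigenspace and oriented kernel. Let $F_k(P)$ be $f_0$ with $|x|^2$ replaced by $\widetilde h_P$.

We check that $F_k(P)$ lies in $\cG_0$. For small $\lambda$, the $z$-gradient of each function $(1-t)|x|^2+t\widetilde h_P$ is $z$ times a positive function. So the Hessian is positive definite on $P^\perp$ at every critical point in the chart. This condition is open, and it implies $\text{index}+\text{nullity}\le k$. A generic small perturbation of the path, with fixed ends, consists of generalized Morse functions \cite{Ce}. It therefore joins $f_0$ to $F_k(P)$ in $\cG$.

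It remains to compute $\kappa_c$. The bundle $T$ is trivial. The critical point of index $1$ of $f_0$ contributes nothing, and the origin contributes $(-1)^kc(-2\gamma)$, by Lemma~\ref{le:kappa}. We show that $V$ is trivial over the remaining part $Z'$ of the critical locus, which then contributes nothing either.

Construct $V$ from the Euclidean Hessian, with $v$ of unit length. Extend each $\xi_j$ to a continuous section of $T$ over $Z'$, and define
$$\Phi:T\oplus\R^{2n}\to\R^{2n},\qquad\Phi(\zeta,e)=e+\sum_j\langle\zeta,\xi_j\rangle e_j .$$
At a nondegenerate point of index $i$, the map $\Phi$ sends $E$ isomorphically onto $\R^{2n}/\langle e_{i+1},\dots,e_{2n}\rangle$. So it is an isomorphism on the space \eqref{eq:V1}.

At an embryonic point of index $i$, work modulo $\langle e_{i+2},\dots,e_{2n}\rangle$. Then $\Phi$ sends $E'=E$ isomorphically onto $\langle e_1,\dots,e_i\rangle$, and sends $\cos\theta\,e_{i+1}+\sin\theta\,v$ to $(\cos\theta+\sin\theta)e_{i+1}$. So it is an isomorphism on the space \eqref{eq:V2}, for every $\theta\in[0,\frac\pi2]$. By compactness the same holds in a neighbourhood of the embryonic points. Hence $\Phi$ trivialises $V$ over $Z'$ when $\eps$ is small.
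\end{proof}

\section{The lifting property, homology and homotopy of $\fM$}\label{se:proof}

We now prove the four parts of Theorem~\ref{thm:main} in turn.

\begin{proof}[Proof of {\rm 1.a)}]
Choose a Morse function $\phi_0\in\Mor_n$. By Theorem~\ref{thm:CE} it lifts to $\cW$. For a line $u\in\RP^2$, let
$$P_u=u\oplus\R^{n-2}\subset\R^3\oplus\R^{2n-4}=\R^{2n-1}.$$
Insert the family $f_{P_u,t}$ of Lemma~\ref{le:birth} into $\phi_0$. This gives a homotopy $\phi_{u,t}$ in $\Mor_n$, starting at the constant family $\phi_0$.

We claim that the final family $\phi_{u,1}$ has no lift to $\Wei$. Its members share a nondegenerate critical point $q$ of index $n$. The negative eigenspaces at $q$ form the bundle $\ell\oplus\R^{n-1}$, where $\ell$ is the tautological line bundle over $\RP^2$.

Suppose that a lift exists. By Lemmas~\ref{le:spec} and~\ref{le:iso}, the stable spaces of $X_u$ at $q$ form a bundle $E\cong\ell\oplus\R^{n-1}$ of Lagrangian subspaces of $(T_qW,\om_u)$. Then $E\oplus E^*$ is isomorphic to the trivial bundle $\RP^2\times T_qW$. But
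$$w_2(E\oplus E^*)=w_1(\ell)^2\ne0 .$$
This proves the claim.

The lifting property for $D^2$ implies the one for its retracts $D^0$ and $D^1$, and hence the one for every $2$-dimensional CW-complex. It would therefore give a lift of $\phi_{u,t}$, contradicting the claim.
\end{proof}

\begin{proof}[Proof of {\rm 1.b)}]
Let $\mathcal E\to\RP^2$ be the pull-back of $\Fl\to\Mor_n$ by the family $\phi_{u,1}$. We first show that it is locally trivial.

For $u$ near $u_0$, choose $a(u)\in\mathfrak{so}(2n-1)$ depending smoothly on $u$, with $a(u_0)=0$ and $e^{a(u)}P_{u_0}=P_u$. Let $\beta(|x|)$ be a cut-off function supported in the open unit ball and equal to $1$ on the compact set of Lemma~\ref{le:birth}(i). The diffeomorphisms
$$(x_1,w)\longmapsto\bigl(x_1,e^{\beta(|x|)a(u)}w\bigr)$$
preserve $x_1$. By Lemma~\ref{le:birth}(ii), they pull $f_{P_u,1}$ back to $f_{P_{u_0},1}$. After insertion they become diffeomorphisms of $W$ isotopic to the identity, and so they act on $\Fl$. This trivialises $\mathcal E$ near $u_0$.

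The marked space is a Serre fibration over $\Fl$, being the pull-back of a path fibration. So for either choice of $\cW$, the pull-back of $\cW$ to $\RP^2$ is a Serre fibration. By the claim above it has no section. Since the base is $2$-dimensional, the fibre is not $1$-connected. For $\cW=\Fl$ it is non-empty and connected by Theorem~\ref{thm:CE}.
\end{proof}

\begin{proof}[Proof of {\rm 2.a)}]
Since $n\ge3$, the closed manifold $B=\Gr_2(\R^{n+3})$ of dimension $2n+2$ lies in $\Gr_2(\R^{2n})$. Insert $F_2|_B$ into $\phi_0$. As $F_2$ takes values in $\cG_0$, the resulting family lies in the component of $\phi_0$.

Let $\gamma^\perp$ be the complement of $\gamma$ in $B\times\R^{n+3}$. By Proposition~\ref{prop:family},
$$\kappa_w=w_{2n+2}(-2\gamma)=w_{2n+2}(\gamma^\perp\oplus\gamma^\perp).$$
The bundle $\gamma^\perp\oplus\gamma^\perp$ has rank $2n+2$. Projecting two fixed independent vectors of $\R^{n+3}$ to $\gamma^\perp$ gives a section of it. This section vanishes only at the plane they span, and does so transversally. Hence $\kappa_w([B])=1$, and Proposition~\ref{prop:vanish} completes the proof.
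\end{proof}

\begin{proof}[Proof of {\rm 2.b)}]
We first show that $\kappa_p$ is non-zero on $H_{4n}(\cG_0;\Q)$. Let $\gamma^\perp$ now be the complement of $\gamma$ over $\Gr_4(\R^{2n})$. By Proposition~\ref{prop:family},
$$\kappa_p(F_4)=p_n(-2\gamma)=\sum_{i+j=n}p_i(\gamma^\perp)\,p_j(\gamma^\perp).$$
The ring $H^*(\Gr_4(\R^{2n});\Q)$ is generated by the Pontryagin classes of $\gamma$ and $\gamma^\perp$, subject only to $p(\gamma)p(\gamma^\perp)=1$; see \cite{Bo}. It is thus isomorphic to $H^*(\Gr_2(\C^n);\Q)$ with degrees doubled, and $p_i(\gamma^\perp)$ corresponds to the special Schubert class $\sigma_i$. By Pieri's rule, every product $\sigma_i\sigma_j$ is a non-negative combination of Schubert classes, and $\sigma_2\sigma_{n-2}\ne0$ when $n\ge4$. So $\kappa_p(F_4)\ne0$.

Next we pass from homology to homotopy. Given $f,g\in\cG$, insert rescaled copies of them into the function $x_1$, in two subcubes of $[-1,1]^{2n}$ with disjoint interiors. This makes $\cG_0$ a homotopy associative $H$-space with homotopy unit $x_1$, the homotopies being given by moving and resizing the subcubes.

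By Lemma~\ref{le:kappa}(ii), the class $\kappa_p$ of a product family over $B_1\times B_2$ is the sum of the pull-backs of the classes of its factors. Hence $\kappa_p$ vanishes on Pontryagin products of classes of positive degree. By the theorem of Milnor and Moore \cite[Appendix]{MM}, the Pontryagin algebra $H_*(\cG_0;\Q)$ is generated by spherical classes. So $\kappa_p$ is non-zero on some sphere $S^{4n}\to\cG_0$ based at $x_1$.

Inserting this sphere into $\phi_0$ shows that the composition
$$\pi_{4n}(\Mor_n,\phi_0)\longrightarrow H_{4n}(\Mor;\Q)\xrightarrow{\ \kappa_p\ }\Q$$
is non-zero. It vanishes on the spheres coming from $\Wei$ by Proposition~\ref{prop:vanish}.
\end{proof}

Eliashberg's theorem \cite{El} says that, for $2n>4$, on an almost complex $W$ every Morse function with indices at most $n$ is strictly plurisubharmonic for some complex structure. Our last result shows that this is false for families, whatever complex structures are allowed.

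\begin{cor}\label{cor:stein}
Let $W$ be a Stein domain of complex dimension $n\ge3$. There is a family $(\phi_u)$ in $\Mor_n$, parametrised by a closed manifold of dimension $2n+2$, with the following property. No family homotopic to it in $\Mor$ is strictly plurisubharmonic for a continuous family of complex structures $(J_u)$. For $n\ge4$ there is also such a family parametrised by $S^{4n}$. If $W$ is the ball, the first family can be chosen with all indices at most $2$.
\end{cor}

\begin{proof}
A strictly plurisubharmonic $\phi\in\Mor$ determines a Weinstein structure, consisting of the form $-d(d\phi\circ J)$ and the gradient of $\phi$ for the associated K\"ahler metric. This structure depends continuously on $(J,\phi)$. Now apply parts 2.a) and 2.b) of Theorem~\ref{thm:main}, taking $\phi_0=|z|^2$ in the case of the ball.
\end{proof}

\begin{rmk}
If $\phi_0$ is subcritical, then so are all the functions in 2.a). So restricting to subcritical structures and functions does not rescue the conjecture. The conjecture is also stated in \cite{CE2} for open manifolds. Part 1.a) holds there with the same proof, because the homotopy $\phi_{u,t}$ is constant outside a ball and the obstruction involves a single critical point.
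\end{rmk}

\begin{rmk}
We do not know whether $\fM$ has the homotopy lifting property for $D^1$. All our obstructions come from the isotropy in Lemma~\ref{le:iso}. It is natural to ask whether a parametric $h$-principle holds once isotropic negative spaces at the critical points are included in the formal data. We do not address that question here.
\end{rmk}

\begin{thebibliography}{CE2}

\bibitem[Bo]{Bo} A. Borel, \emph{Sur la cohomologie des espaces fibr\'es principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of Math. 57 (1953), 115--207.

\bibitem[Ce]{Ce} J. Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES 39 (1970), 5--173.

\bibitem[Ci]{Ci} K. Cieliebak, \emph{A note on gradient-like vector fields}, arXiv:2406.02985.

\bibitem[CE1]{CE1} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back: symplectic geometry of affine complex manifolds}, AMS Colloquium Publications 59, 2012.

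\bibitem[CE2]{CE2} K. Cieliebak and Y. Eliashberg, \emph{Flexible Weinstein manifolds}, in: Symplectic, Poisson, and noncommutative geometry, MSRI Publications 62, 2014; arXiv:1305.1635.

\bibitem[Do]{Do} A. Dold, \emph{The fixed point transfer of fibre-preserving maps}, Math. Z. 148 (1976), 215--244.

\bibitem[El]{El} Y. Eliashberg, \emph{Topological characterization of Stein manifolds of dimension $>2$}, Internat. J. Math. 1 (1990), 29--46.

\bibitem[EM]{EM} Y. Eliashberg and N. Mishachev, \emph{The space of framed functions is contractible}, in: Essays in mathematics and its applications, Springer, 2012, 81--109.

\bibitem[Ig1]{Ig1} K. Igusa, \emph{The space of framed functions}, Trans. Amer. Math. Soc. 301 (1987), 431--477.

\bibitem[Ig2]{Ig2} K. Igusa, \emph{Higher complex torsion and the framing principle}, Mem. Amer. Math. Soc. 177 (2005), no. 835.

\bibitem[MM]{MM} J. Milnor and J. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965), 211--264.

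\bibitem[Mu]{Mu} E. Murphy, \emph{Loose Legendrian embeddings in high dimensional contact manifolds}, arXiv:1201.2245.

\end{thebibliography}

\end{document}
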